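\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Signs, symbols and congruences]{On signs, symbols and congruences under the skew RSK-correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sj\"ostrand determined how signs pass through the skew Robinson-Schensted correspondence. We lift his formula to antisymmetric pairings, which gives an integer identity for the linear pieces of skew RSK and a $K_2$-identity for geometric RSK. We then find all congruence statistics, to every modulus, that skew RSK transfers.

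For permutations we prove a dichotomy. Consider any function of finitely many pattern counts modulo an integer. Either it depends only on length and sign, and then the recording tableau and one bit about the insertion tableau determine it, or it requires order $n\log n$ bits. The inversion number modulo any $M\ge3$ requires asymptotically as many bits as the whole tableau.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{sign} of a permutation records its number of inversions modulo 2. Reifegerste \cite{Rei} and Sj\"ostrand \cite{Sj1} showed that it splits under the Robinson-Schensted correspondence $\pi\leftrightarrow(P,Q)$ into a factor depending on $P$ and a factor depending on $Q$. Sj\"ostrand \cite{Sj2} extended this to the skew correspondence of Sagan and Stanley \cite{SS}, and deduced identities for sign-imbalances.

Those identities were reproved by Lam \cite{Lam}. The sign formula was extended by Kim \cite{Kim} to tableaux of two different skew shapes, by Ellis and Khovanov \cite{EK} to semistandard tableaux of ordinary shape, and by Pietraho \cite{Pie} to domino insertion. All these formulas concern a single sign. Here we ask which identity lies behind the sign, and which other statistics are transferred.

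Several tools are borrowed. That exchange relations preserve a class in $K_2$ is an idea of Fock and Goncharov \cite{FG}. Orbits of groups generated by transvections were studied by Janssen \cite{Jan} and by Shapiro, Shapiro, Vainshtein and Zelevinsky \cite{SSVZ}; our Lemma~\ref{lm:orbit} is a variant of their results, proved here for completeness. Counting the distinct rows of a matrix is the usual measure of one-way communication \cite{KN}.

The paper is arranged as follows.
\begin{itemize}
\item Sections~\ref{sec:prel} and~\ref{sec:rsk} fix notation and describe the correspondence.
\item Section~\ref{sec:results} states three theorems and compares them with earlier work.
\item Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C} contain the proofs.
\item Section~\ref{sec:spec} gives some consequences, and section~\ref{sec:future} lists what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prel}
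Let $G$ and $H$ be abelian groups. A \emph{pairing} is a biadditive map $G\times G\to H$ with $\{x,y\}=-\{y,x\}$. Then $\kappa(x)=\{x,x\}$ is additive and $2\kappa=0$. The \emph{parity pairing} on $\Z$ is $\{x,y\}=xy\bmod2$. The \emph{determinant pairing} on $\Z^2$ is $\{(x,x'),(y,y')\}=xy'-x'y$.

A \emph{$G$-shape} is a finitely supported sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ in $G$. Put
$$|\lambda|=\sum_r\lambda_r,\qquad v(\lambda)=\sum_r\lambda_{2r},\qquad \ip{\lambda,\nu}=\sum_{r<r'}\{\lambda_r,\nu_{r'}\}.$$
A \emph{$G$-tableau} of shape $T^n/T^0$ is a sequence $T=(T^0,\dots,T^n)$ of $G$-shapes. Its \emph{row contents} are $t_{rj}=T^j_r-T^{j-1}_r$, and we define
$$\inv T=\sum_{j=1}^n\ip{T^{j-1},T^j-T^{j-1}}.$$
A semistandard skew tableau is a $\Z$-tableau, with $t_{rj}$ the number of entries $j$ in row $r$. For the parity pairing, $\inv T$ counts the pairs of cells in different rows where the lower cell has the larger entry, the cells of $T^0$ being filled with zeros.

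We identify a word with a permutation by regarding equal letters as increasing from left to right. Let $N_\sigma(\pi)$ be the number of subsequences of $\pi$ with pattern $\sigma$, so that $\inv\pi=N_{21}(\pi)$.

\begin{defi}
A \emph{pattern statistic} is a function on the set of all permutations which, for some $k$ and $M$, depends only on the numbers $N_\sigma\bmod M$ with $|\sigma|\le k$.
\end{defi}

\section{The skew RSK-correspondence}\label{sec:rsk}
An $m\times n$ \emph{diagram} over $G$ consists of a matrix $A=(a_{ij})$ over $G$, of $G$-shapes $\lambda^{ij}$ for $0\le i\le m$, $0\le j\le n$, and of an auxiliary $G$-shape $s$ for each cell $(i,j)\in[m]\times[n]$. In each cell, with $a=a_{ij}$ and $(\mu,\alpha,\beta,\lambda)=(\lambda^{i-1,j-1},\lambda^{i-1,j},\lambda^{i,j-1},\lambda^{ij})$, we require
\begin{equation}\label{eq:rule}
\lambda_1=a+s_1,\qquad\lambda_{r+1}=s_{r+1}+s'_r-\mu_r,\qquad\text{where }s'=\alpha+\beta-s.
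\end{equation}
Think of column $j$ as carrying $t=\alpha-\mu$ into the cell and $p=\lambda-\beta$ out of it, while row $i$ carries $u=\beta-\mu$ in and $q=\lambda-\alpha$ out. With $c_0=a$ and $c_r=s'_r-\mu_r$, the rule reads
\begin{equation}\label{eq:flow}
p_r=t_r-c_r+c_{r-1},\qquad q_r=u_r-c_r+c_{r-1}.
\end{equation}
The four sides of the diagram are the $G$-tableaux $T=(\lambda^{0j})_j$, $U=(\lambda^{i0})_i$, $P=(\lambda^{mj})_j$ and $Q=(\lambda^{in})_i$. We name the corners of the whole diagram as we do those of a cell, so these tableaux have shapes $\alpha/\mu$, $\beta/\mu$, $\lambda/\beta$ and $\lambda/\alpha$.

\begin{theo}[Sagan and Stanley; 1990]
Fix partitions $\alpha,\beta$, and take $G=\Z$ and $s_r=\max(\alpha_r,\beta_r)$ in every cell, that is, $c_r=\min(t_r,u_r)$. Then $(A,T,U)\mapsto(P,Q)$ is a bijection from triples with $A$ nonnegative and $T,U$ semistandard to pairs of semistandard tableaux, with shapes as above.
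\end{theo}

This is \emph{skew RSK}, and we call such triples \emph{inputs}. For its description by local rules see \cite{Rob,Fom,vL}. We also need two facts about the ordinary correspondence on words.
\begin{itemize}
\item[(K)] If two words have the same recording tableau, and a Knuth move is made in each at the same three positions, the results have the same recording tableau \cite{Hai}.
\item[(S)] Words of length $n$ made of $m$ weakly increasing runs of prescribed lengths have at most $(n+1)^{m^2}$ recording tableaux. Indeed, the shapes at the ends of the runs determine the tableau, and each has at most $m$ rows.
\end{itemize}

\section{Our results}\label{sec:results}
Suppose that $m=n$, $\alpha=\beta$, and $P,Q$ are standard with $n$ entries. Then $A$ is the matrix of a partial permutation $\pi$. Let $\bar\pi$ complete it by matching the unused positions and values increasingly, and let the sign of a tableau be that of its rows read from top to bottom. The main theorem of \cite{Sj2} is the following.

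\begin{theo}[Sj\"ostrand; 2005]\label{th:old}
In this situation
$$(-1)^{v(\lambda)}\sgn P\sgn Q=(-1)^{|\alpha|+|\mu|+v(\mu)}\sgn T\sgn U\sgn\bar\pi.$$
\end{theo}

To state our generalization, put
$$\inv(A;T,U)=\sum_{i,j}\Bigl\{|T^j-T^{j-1}|+\sum_{i'<i}a_{i'j},\ |U^i-U^{i-1}|+\sum_{j'<j}a_{ij'}\Bigr\}.$$

\begin{theo}\label{th:A}
Fix any pairing. If a diagram satisfies $\{\alpha_r-s_r,\beta_r-s_r\}=0$ in every cell and for every $r$, then
\begin{multline}\label{eq:main}
\inv Q-\inv P+\kappa(v(\lambda))\\
=\inv(A;T,U)+\inv U-\inv T+\kappa\bigl(v(\mu)+v(\alpha)+v(\beta)\bigr).
\end{multline}
\end{theo}

The hypothesis holds whenever $s_r\in\{\alpha_r,\beta_r\}$. The parity pairing then gives Theorem~\ref{th:old} in its semistandard two-shape form, which also follows from \cite{Kim} by standardization. The gain lies in the other pairings. Steinberg symbols are treated in section~\ref{sec:spec}, and the determinant pairing is the key to our next result.

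Let $L$ be the group of all integer triples $(A,T,U)$ with $T^0=U^0$. We record $x\in L$ by $\alpha$ and the \emph{array}
$$x_{ij}=a_{ij},\qquad x_{1-r,j}=t_{rj},\qquad x_{i,1-r}=u_{ri}\qquad(i,j,r\ge1),$$
where $t_{rj},u_{ri}$ are the row contents of $T,U$. The array is indexed by the L-shaped set $I=\{(i,j):i\le m,\ j\le n,\ \max(i,j)\ge1\}$. The \emph{margins} of $x$ are $\alpha$, $\beta$, and the sums of the columns $1,\dots,n$ and rows $1,\dots,m$ of the array. These sums are the weights of $P$ and $Q$. The \emph{sign} $\eps(x)\in\Z/2$ is the right-hand side of \eqref{eq:main} for the parity pairing. An \emph{antidiagonal} of $I$ is a level set of $i+j$.

\begin{theo}\label{th:B}
Let $m,n\ge2$, not both $2$, and let $F$ be a function on inputs that depends only on $x\bmod M$. The following are equivalent.
\begin{itemize}
\item[(a)] For all $\lambda,\alpha,\beta$, the matrix of values of $F$, with rows indexed by $P$ and columns by $Q$, has a number of distinct rows that is bounded in terms of the number of parts of $\lambda$.
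\item[(b)] $F$ is determined by the $\Z$-tableaux $P$ and $Q$ modulo $M$.
\item[(c)] $F$ is determined by the following data: the margins modulo $M$; the largest divisor $d$ of $M$ such that the array is constant modulo $d$ on every antidiagonal; the array modulo $d$; and, if $M/d$ is even, the sign $\eps(\lfloor x/d\rfloor)$.
\end{itemize}
\end{theo}

Here $\lfloor x/d\rfloor$ is taken entrywise in $\alpha$ and the array. So on inputs with $d=1$, nothing is transferred beyond shapes, weights and the sign.

Our last result concerns standard tableaux. For a pattern statistic $F$ and $\lambda\vdash n$, arrange the values $F(\pi)$ on permutations of shape $\lambda$ in a matrix with rows indexed by $P$ and columns by $Q$. Let $D_F(n)$ be the largest number of distinct rows in such a matrix. Someone who knows $Q$ needs $\lceil\log_2D_F(n)\rceil$ bits about $P$ to find $F(\pi)$. Trivially $D_F(n)\le\sqrt{n!}$.

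\begin{theo}\label{th:C}
Let $F$ be a pattern statistic.
\begin{itemize}
\item[(a)] If $F$ depends only on length and sign, then $D_F(n)\le2$.
\item[(b)] Otherwise there is $c>0$ such that $D_F(n)\ge n^{cn}$ for all $n$ in an infinite arithmetic progression.
\item[(c)] If $F=\inv\bmod M$ with $M\ge3$, then $D_F(n)=(n!)^{1/2-o(1)}$.
\end{itemize}
\end{theo}

Part (a) is Theorem~\ref{th:old} with $\alpha=\emptyset$. Part (b) is optimal up to the value of $c$. The progression is needed, since $F$ may vanish for all even $n$, say.

\section{The proof of Theorem~\ref{th:A}}\label{sec:A}
\begin{lemma}\label{lm:cell}
In each cell, the quantity
$$C=\ip{\mu,\alpha-\mu}+\ip{\alpha,\lambda-\alpha}-\ip{\mu,\beta-\mu}-\ip{\beta,\lambda-\beta}$$
equals $\{|t|,|u|\}+\kappa\bigl(v(\mu)+v(\alpha)+v(\beta)+v(\lambda)\bigr)$.
\end{lemma}
\begin{proof}
Put $y=\alpha-\beta$. Then $C=\ip{\mu,y}+\ip{y,\lambda}-\ip{\alpha,\alpha}+\ip{\beta,\beta}$. The first two terms add up to $\sum_r\{y_r,w_r\}$, where by \eqref{eq:rule}
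$$w_r=\sum_{r'>r}\lambda_{r'}-\sum_{r'<r}\mu_{r'}=\sum_{r'>r}(\alpha_{r'}+\beta_{r'})+s'_r-|\mu|.$$
Hence
$$C=\sum_{r\ne r'}\{\alpha_r,\beta_{r'}\}+\sum_r\{y_r,s'_r\}-\{|y|,|\mu|\}.$$
The hypothesis is equivalent to $\{\alpha_r-s'_r,\beta_r-s'_r\}=0$, that is, to $\{y_r,s'_r\}=\{\alpha_r,\beta_r\}+\kappa(s'_r)$. Therefore
$$C=\{|\alpha|,|\beta|\}-\{|y|,|\mu|\}+\kappa(|s'|)=\{|t|,|u|\}+\kappa(|s'|-|\mu|).$$
Summing \eqref{eq:rule} over odd $r$ gives $v(\lambda)\equiv v(\alpha)+v(\beta)+v(\mu)+|s'|-|\mu|$ modulo $2G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Add Lemma~\ref{lm:cell} over all cells. Interior edges cancel, so the quantities $C$ add up to $\inv T+\inv Q-\inv U-\inv P$. Since $|p|=|t|+a$ and $|q|=|u|+a$, the terms $\{|t|,|u|\}$ add up to $\inv(A;T,U)$. Every vertex except the four corners lies in an even number of cells, so only the corners contribute $\kappa$-terms.
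\end{proof}

\section{The proof of Theorem~\ref{th:B}}\label{sec:B}
Let $\Phi$ be the right-hand side of \eqref{eq:main}. Write $z\succ z'$ if the position $z$ is strictly above and strictly to the right of $z'$. Expanding the definitions gives
\begin{equation}\label{eq:array}
\Phi=\sum_{z\succ z'}\{x_z,x_{z'}\}-\ip{\mu,\alpha-\beta}+\kappa\bigl(v(\mu)+v(\alpha)+v(\beta)\bigr).
\end{equation}
A pair $x,x'\in L$ is a triple over $\Z^2$. Let $\Omega(x,x')$ be its value of $\Phi$ for the determinant pairing. This is an alternating bilinear form, and
$$\eps(x+x')\equiv\eps(x)+\eps(x')+\Omega(x,x')\pmod2.$$
The transvection $S_bx=x+\Omega(x,b)b$ preserves $\Omega$, and also $\eps$ if $\eps(b)=1$. Conjugating one transvection by another shows that
\begin{equation}\label{eq:close}
\text{if $\Omega(b,b')=\pm1$, then $S_{b\pm b'}$ lie in the group generated by $S_b,S_{b'}$.}
\end{equation}
Let $V\subseteq L$ be the subgroup where all margins vanish.

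\begin{lemma}\label{lm:roots}
If $z\succ z'$ are consecutive on an antidiagonal of $I$, there is $b_{zz'}\in V$ with $\eps(b_{zz'})=1$ and $\Omega(x,b_{zz'})=x_z-x_{z'}$. These \emph{simple roots} generate $V$.
\end{lemma}
\begin{proof}
Each root has $\alpha=0$ and entries $+1$ at $z$ and $z'$. If $z,z'$ span a $2\times2$ block inside $I$, put $-1$ at its other two positions. The claims then follow directly from \eqref{eq:array}.

Otherwise $z=(1-r,1)$ and $z'=(1,1-r)$ for some $r\ge1$. Put $-1$ at $(2-r,1)$ and $(1,2-r)$; for $r=1$ this is a single entry $-1$. This root $b$ has $\mu_r=-1$, and $\mu_{r-1}=1$ if $r\ge2$. Let $y$ be the value of $\alpha-\beta$ at $x$. For $r\ge2$ the first two terms of \eqref{eq:array} contribute $\sum_{i\ge2}u_{ri}-\sum_{j\ge2}t_{rj}$ and $y_r$ to $\Omega(x,b)$. For $r=1$ they contribute $t_{11}-u_{11}+\sum_{r'\ge2}y_{r'}$ and $-\sum_{r'\ge2}y_{r'}$. In both cases the total is $t_{r1}-u_{r1}$. The value $\eps(b)=1$ comes from the last term if $r\ge2$ and from the first if $r=1$.

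Given an element of $V$, use the blocks to clear all entries outside row 1 and column 1. The margins then force $x_{1j}=x_{i1}=0$ for $i,j\ge2$, and $t_{r1}=u_{r1}$. The roots of the second kind clear the latter entries, after which $x_{11}=0$ too.
\end{proof}

The differences in the lemma are linearly independent, so $b\in V$ is determined by $\Omega(\cdot,b)$. For any $z\succ z'$ on one antidiagonal, let $b_{zz'}$ be the sum of the simple roots between them.

A \emph{branch} $\theta$ is a choice of $c_r=t_r$ or $c_r=u_r$ for each cell and each $r\ge1$. With such a choice, \eqref{eq:rule} is linear and can be solved for $a$ and $\mu$. So it defines an isomorphism $R_\theta$ from $L$ to the group of pairs $(P,Q)$ of $\Z$-tableaux with $P^n=Q^m$.

\begin{lemma}\label{lm:wall}
Suppose that $\theta$ and $\theta'$ differ only at the cell $(i,j)$ and the index $r$, where $\theta$ has $c_r=t_r$. Then $R_\theta=R_{\theta'}S_b$, where $b\in V$, $\eps(b)=1$, and $\Omega(x,b)$ is the value of $t_r-u_r$ in that cell of the $\theta$-diagram of $x$.
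\end{lemma}
\begin{proof}
Let $\mathbf1_r$ be the $r$th unit sequence. Consider the lattice path through $(m,0)$, $(i,0)$, $(i,j)$, $(0,j)$, $(0,n)$. There is a unique $b\in L$ whose $\theta$-diagram has $\lambda^{ij}=\mathbf1_{r+1}-\mathbf1_r$, all other shapes on the path zero, and all entries of $A$ outside $[i]\times[j]$ zero. All shapes on or beyond the path have size zero, so $b\in V$.

Passing from $\theta$ to $\theta'$ changes only one shape on the path: it subtracts $(t_r-u_r)(\mathbf1_{r+1}-\mathbf1_r)$ from $\lambda^{ij}$. Thus $R_{\theta'}x=R_\theta(x-(t_r-u_r)b)$.

The expressions $\Phi$ for the whole diagram and for its part $[i]\times[j]$ differ by terms all of whose arguments vanish for $b$. By Theorem~\ref{th:A}, the second expression equals the left-hand side of \eqref{eq:main} for $[i]\times[j]$. That side involves only shapes on the path, and $\lambda^{ij}$ enters through $\ip{t-u,\lambda^{ij}}+\kappa(v(\lambda^{ij}))$. Hence $\Omega(x,b)=t_r-u_r$ and $\eps(b)=1$.
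\end{proof}

Every class of $L/ML$ contains an input, so we regard $F$ as a function on $L/ML$.

\begin{lemma}\label{lm:inv}
If \textup{(a)} holds, then $F\circ S_b=F$ for every simple root $b$.
\end{lemma}
\begin{proof}
Fix a cell $(i,j)$ and $k\ge1$. Give row $i$ and column $j$ \emph{height} 1, the other rows height 2 and the other columns height 3. Define a map $\hat R$ on $L$ by taking $c_r=\min(t_r,u_r)$ in the cell $(i,j)$, and taking $c_r$ from the line of smaller height in every other cell. By \eqref{eq:flow}, such a cell shifts the sequence on the lower line one step and puts $a$ in front. So in the cell $(i,j)$ we have $t_r=x_{i-r,j}$ and $u_r=x_{i,j-r}$. Likewise $p_r$ is the content of the letter $j$ in row $r+m-i$ of $P$, and $q_r$ is that of $i$ in row $r+n-j$ of $Q$. Note that $t_r-u_r=p_r-q_r$.

We first realize $\hat R$ inside skew RSK. Given $N$, let $x^\circ$ be the following input. Each entry of $A$ is the smaller height in its cell. For $r\le N$, each row content of $T$ and $U$ is the height of its line, and $\mu_r=3(m+n)(N+1-r)$. Rows $r>N$ are empty. By \eqref{eq:flow}, each line carries its height at all indices $r\le N$ throughout the diagram of $x^\circ$. Suppose that the $\hat R$-diagram of $x$ vanishes at indices $r\ge N$. For large $K$, the triple $Kx^\circ+x$ is an input and the minima in its diagram are the sums of those chosen for $Kx^\circ$ and for $x$. Hence
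\begin{equation}\label{eq:local}
\mathrm{RSK}(Kx^\circ+x)=\mathrm{RSK}(Kx^\circ)+\hat Rx.
\end{equation}
The outer shape here has at most $N+m+n$ parts.

Now take any $x\in L$. Let $\theta,\theta'$ be branches that make the choices of $\hat R$ at $x$, except that in the cell $(i,j)$ they have $c_k=t_k$ and $c_k=u_k$ respectively. Put $(P,Q)=R_\theta x$ and $y=x_{i-k,j}-x_{i,j-k}$. Obtain $P_e$ from $P$ by adding $e$ to the content of $j$ in row $k+m-i$ and subtracting $e$ from that of a fixed other letter in the same row. Obtain $Q_f$ similarly, using $i$ and row $k+n-j$. This preserves the shapes and all $p_r-q_r$ with $r\ne k$, and makes $p_k-q_k=y+e-f$. So $\hat Rx_{ef}=(P_e,Q_f)$, where
$$x_{ef}=\begin{cases}R_\theta^{-1}(P_e,Q_f)&\text{if }y+e-f\le0,\\ R_{\theta'}^{-1}(P_e,Q_f)&\text{if }y+e-f>0.\end{cases}$$
If $M$ divides $e$ and $f$, then $x_{ef}$ is congruent to $x$ in the first case and, by Lemma~\ref{lm:wall}, to $S_bx$ in the second. Here $b=b_{zz'}$ with $z=(i-k,j)$ and $z'=(i,j-k)$.

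A single $N$ serves for all $x_{ef}$. Let $g$ be the bound in (a) for at most $N+m+n$ parts. For $e\in\{0,M,\dots,gM\}$, let $f(e)$ be the least multiple of $M$ that is at least $y+e$. Apply \eqref{eq:local} to the finitely many $x_{e',f(e)}$, with one large multiple $K$ of $M$. Two values $e<e'$ give equal rows in the matrix of (a). Their entries in the column given by $f(e)$ are $F(x)$ and $F(S_bx)$.

Thus $F$ is invariant under $S_{b_{zz'}}$ whenever $z$ is in a positive column and $z'$ in a positive row. If $z\succ z'$ are consecutive and both in nonpositive rows, take $z''$ in row 1 on their antidiagonal. Then $b_{zz'}=b_{zz''}-b_{z'z''}$ and $\Omega(b_{zz''},b_{z'z''})=1$, so \eqref{eq:close} applies. Nonpositive columns are treated in the same way.
\end{proof}

Let $\Gamma$ be the group generated by the transvections of the simple roots.

\begin{lemma}\label{lm:orbit}
Let $M'\ge1$ and $x-x'\in V$, with $\Omega(x,V)+M'\Z=\Omega(x',V)+M'\Z=\Z$. If $M'$ is odd or $\eps(x)=\eps(x')$, then $x'\in\Gamma x+M'V$.
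\end{lemma}
\begin{proof}
The set $\Delta=\{b\in V:\eps(b)=1,\ S_b\in\Gamma\}$ is $\Gamma$-stable. By \eqref{eq:close} it contains $b\pm b'$ if it contains $b,b'$ with $\Omega(b,b')=\pm1$. Call such vectors \emph{adjacent}. Consecutive simple roots on an antidiagonal are adjacent, and so are vertically consecutive blocks in columns $n-1,n$. So the simple roots form a connected graph.

\emph{Step 1: a sublattice of rank six.} Assume $n\ge3$; otherwise use the transposed blocks. Let $g_1,\dots,g_9$ be the roots of the blocks with lower right corners $(-4,2),(-4,3),(-3,2),(-3,3),\dots,(0,2)$. Then $\Omega(g_k,g_l)$ is $1$ for $l=k+1$, $-1$ for $l=k+2$, and $0$ for $l>k+2$. Put
$$(e_1,f_1,c,f_2,e_2,f_3)=(g_1,g_2,g_4,g_6+g_7,g_9,g_5).$$
These lie in $\Delta$. The first five form a path, $f_3$ is adjacent to $c$, and all other pairs are orthogonal. Change signs so that $\Omega(e_i,f_i)=1$ for $i\le2$ and $\Omega(c,f_i)=1$ for $i\le3$. Put $e_3=c-e_1-e_2$. The planes $E_i=\Z e_i+\Z f_i$ are unimodular and mutually orthogonal, so their sum $E$ satisfies $L=E\oplus E^\perp$.

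For $i\le2$, the maps $S_{e_i},S_{f_i}$ generate $\mathrm{SL}(E_i)$, which is transitive on primitive vectors. From $c+f_3\in\Delta$ we thus get $c'=f_1-f_2+e_3+f_3\in\Delta$. As $\Omega(c,c')=1$, we get $c'-c\in\Delta$, and hence $e_1+e_2+f_3\in\Delta$. This vector is adjacent to $c$, so $e_3-f_3$, and then $e_3$, lie in $\Delta$.

Let $\Gamma_0$ be generated by the $S_b$ with $b\in\Delta\cap E$. It fixes $E^\perp$ and contains all three $\mathrm{SL}(E_i)$, so it takes any vector of $E$ to some $a_1f_1+a_2f_2+a_3f_3$. The transvection of $e_1\pm f_2\pm f_3$, followed by an element of $\mathrm{SL}(E_1)$, changes the coefficients to $(a_1,a_2\pm a_1,a_3\pm a_1)$, with independent signs. The same holds with permuted indices. Euclid's algorithm now leads to the \emph{normal form} $af_1$ or $a(f_1+f_2)$, where $a=\gcd(a_1,a_2,a_3)$. In particular, primitive vectors of $E$ with equal $\eps$ are $\Gamma_0$-equivalent.

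\emph{Step 2: the rest of $V$.} Let $W$ be the set of $w\in V\cap E^\perp$ such that $e+w\in\Delta$ for some primitive $e\in E$. By Step 1, this then holds for every primitive $e$ with $\eps(e+w)=1$. Clearly $0\in W$. Given $w,w'\in W$, put $k=1-\Omega(w,w')$. For suitable $\delta,\delta'\in\{0,1\}$, the vectors $e_1+\delta f_2+w$ and $kf_1+\delta'f_2+f_3+w'$ lie in $\Delta$, and they are adjacent. Their difference shows that $w-w'\in W$. So $W$ is a group.

Suppose that the $E$-component of $y\in L$ is in normal form with coefficient $a$, and that $w\in W$ and $k\in\Z$ satisfy $\Omega(y,w)-ka=1$. For a suitable $\delta$ we have
\begin{equation}\label{eq:step}
b=ke_1+\delta f_2+f_3+w\in\Delta,\qquad S_by=y+b,
\end{equation}
and $y+b$ has primitive $E$-component. So if $\Omega(y,E+W)=\Z$, some element of $\Gamma y\cap(y+E+W)$ has primitive $E$-component. It follows that a simple root adjacent to an element of $E+W$ lies in $E+W$. By connectivity, $V=E+W$.

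\emph{Step 3.} Bring the $E$-component of $x$ to normal form and add $M'(f_3+\delta f_1)$. This makes $\Omega(x,V)=\Z$ and adds $M'(1+\delta)$ to $\eps(x)$. Do the same to $x'$, choosing the two values of $\delta$ so that $\eps(x)=\eps(x')$. By Step 2 we may assume that both $E$-components are primitive and in normal form. Use \eqref{eq:step} with $y=x$ and with $w$ the $E^\perp$-component of $x'-x$. Now the $E^\perp$-components agree, and the $E$-components are primitive with equal $\eps$. Step 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Write $x=h+d\tilde x$ with $\tilde x=\lfloor x/d\rfloor$. The array of $h$ is constant on antidiagonals, so $\Omega(h,V)=0$. Hence $S_bx=h+dS_b\tilde x$ for all $b\in V$.

(a)$\Rightarrow$(c). Let $x,x'$ have the same data, and hence the same $h$. Put $M'=M/d$. The margins of $\tilde x$ and $\tilde x'$ agree modulo $M'$. Margins are subject to just one condition, namely that the column sums minus the row sums total $|\alpha|-|\beta|$. So after adding an element of $M'L$ to $\tilde x'$ we have $\tilde x-\tilde x'\in V$. This does not change $\eps$ if $M'$ is even. By the maximality of $d$, Lemma~\ref{lm:orbit} applies to $\tilde x,\tilde x'$. Thus $x'\in\Gamma x+ML$, and $F(x')=F(x)$ by Lemma~\ref{lm:inv}.

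(c)$\Rightarrow$(b). If $b\in V$ and $\eps(b)=1$, the maps $S_b^{\pm1}$ preserve the margins and $x\bmod d$. Hence they preserve $d$, $h$ and $\eps(\tilde x)$, and so $F$. Fix a branch $\theta_0$. The image of an input $x$ is $(P,Q)=R_\theta x$ for a branch $\theta$ that differs from $\theta_0$ in finitely many places. By Lemma~\ref{lm:wall}, $R_{\theta_0}^{-1}R_\theta$ is a product of such maps. So $F(x)=F(R_{\theta_0}^{-1}(P,Q))$, which depends only on $(P,Q)$ modulo $M$.

(b)$\Rightarrow$(a). Tableaux with a bounded number of rows fall into finitely many classes modulo $M$.
\end{proof}

\section{The proof of Theorem~\ref{th:C}}\label{sec:C}
Call two words \emph{separated} if some sequence of Knuth moves, made at the same positions in both, leads to different values of $F$. By (K), separated words with the same recording tableau belong to distinct rows of the matrix of $F$. We shall build many pairwise separated words with few recording tableaux.

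Let $r_1\cdots r_e$ be weakly increasing, let $x<r_e$, and let $r_f$ be the first letter greater than $x$. Row insertion of $x$ runs through the words $W_e,\dots,W_1$, where
$$W_\tau=\begin{cases}r_1\cdots r_\tau\,x\,r_{\tau+1}\cdots r_e&\text{if }\tau\ge f,\\ r_1\cdots r_{\tau-1}\,r_f\,r_\tau\cdots r_{f-1}\,x\,r_{f+1}\cdots r_e&\text{if }\tau\le f.\end{cases}$$
The step $W_\tau\to W_{\tau-1}$ is a Knuth move at the positions $\tau-1,\tau,\tau+1$, whatever $x$ is. It lowers $\inv$ by one if $\tau>f$ and raises it by one otherwise. We call the increasing word the \emph{ruler}. In $W_1$ the bumped letter is followed by the updated ruler.

For $m$ dividing $N$, a \emph{round} is a permutation of $[N]$ obtained by cutting $[N]$ into intervals of length $m$ and distributing each interval bijectively among $m$ increasing runs. There are $(m!)^{N/m}$ rounds.

\begin{proof}[Proof of part \textup{(c)}]
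Put $B=\lfloor\log n\rfloor$ and $m=\lfloor\sqrt n/\log^2n\rfloor$. Consider the words made of the ruler $1^22^2\cdots N^2(N+1)^{B+1}$, then $B$ rounds, then enough copies of $N+2$ to reach length $n$. Take $N$ as large as possible, so that $BN\sim n$.

Insert the letters of the rounds into the ruler one by one. By induction each $x$ bumps $x+1$, and all of $1,\dots,N+1$ remain present, because the numbers of insertions of two letters of $[N]$ never differ by more than one. If two of our words first differ in letters $x<x'$, the corresponding positions therefore satisfy $f<f'$. The step at $\tau=f'$ lowers $\inv$ in one word and raises it in the other. Since $M\ge3$, the words are separated. By (S),
$$\log D_F(n)\ge\frac{BN}m\log m!-(Bm+2)^2\log(n+1)=\bigl(\tfrac12-o(1)\bigr)n\log n.\qedhere$$
\end{proof}

For part (b) we first suppose that $F=\sum_{|\sigma|\le k}\varphi(\sigma)N_\sigma$, with coefficients in a prime field $\F_p$. Let $\ell>\max(k,2)$ be a power of $p$, so that $\binom ai\bmod p$ has period $\ell$ in $a$ for $i\le k$. In particular, a factor $z^\ell$ whose letter occurs nowhere else can be deleted without changing $F$.

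Letters are now real numbers. Write $\bar x$ for the word $x^{\ell-1}$, and $x'$ for a new letter immediately above $x$. For $h<x<y$ put
$$Y(x,y)=y\,x\,\bar y\,\bar x,\qquad Z(h,x)=\bar h\,x'\,h\,x\,\overline{x'}\,\bar x.$$
Consider the following relations, where $uw$ has distinct letters and $h,x,y$ do not occur in it:
\begin{align}
F(u\,Y(x,y)\,w)&=F(u\,Y(x,x')\,w),\label{eq:R1}\\
F(u\,Z(h,x)\,w)&=F(uw).\label{eq:R2}
\end{align}

\begin{lemma}\label{lm:rigid}
If \eqref{eq:R1} and \eqref{eq:R2} always hold, then $F$ depends only on length and sign.
\end{lemma}
\begin{proof}
Modulo $\ell$, inserting $Y$ or $Z$ preserves the length $n$ and adds 1 or 2 to $\inv$, respectively. So the statistics $F_{ij}=\binom ni\binom{\inv}j$ with $i+2j\le k$ share with $F$ the following property:
\begin{itemize}
\item[($*$)] the value at $uY(x,y)w$ is independent of $y$, and the value at $uZ(h,x)w$ is independent of $h$.
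\end{itemize}
We show that ($*$) makes $F$ a linear combination of the $F_{ij}$, by induction on the largest length $e$ of a pattern occurring in $F$. The case $e\le1$ is clear.

For $|uw|=e-2$ and $x<y$, put $\delta(x,y)=\varphi(uyxw)-\varphi(uxyw)$. Inclusion-exclusion over the letters of $uw$ isolates the pattern occurrences that use all of them. Count the subwords of $Y$ and $Z$ of length one and two modulo $p$. From $uY(x,y)w$ we obtain $\varphi(uw)+\delta(x,y)$, and from $uZ(h,x)w$ we obtain $\varphi(uw)+\delta(h,x')+\delta(x,x')$. By ($*$), $\delta(x,y)$ depends on neither letter, so we write it as $\delta[u,w]$. Call a function $\varphi$ on $S_e$ with this property \emph{flat}.

We claim that every flat function is a combination of the functions $\varphi_j$, where $\varphi_j(\sigma)$ counts the sets of $j$ pairwise disjoint inversions of $\sigma$. Reversing a factor $xyz$ with $x<y<z$ in its two ways gives
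$$\delta[u,zw]+\delta[uy,w]+\delta[u,xw]=\delta[ux,w]+\delta[u,yw]+\delta[uz,w].$$
Taking $x,y$ smaller than all other letters, we get $\delta[u,zw]=\delta[uz,w]$. So $\delta[u,w]=\psi(uw)$ for a function $\psi$ on $S_{e-2}$. Since $\psi(w)=\varphi(yxw)-\varphi(xyw)$ for such small $x,y$, the function $\psi$ is flat too. By induction $\psi=\sum c_j\varphi_{j-1}$. For $\varphi=\varphi_j$ the function $\psi$ is $\varphi_{j-1}$. Hence $\varphi-\sum c_j\varphi_j$ is invariant under adjacent transpositions, and so constant. This proves the claim.

Group the objects counted by $F_{e-2j,j}$ according to the set of letters they involve. This expresses it in pattern counts of length at most $e$, with coefficients $\varphi_j$ on $S_e$. Subtracting a combination of these statistics from $F$ lowers $e$ and completes the induction.

Thus $F=\Psi(n,\inv)$, where $\Psi$ has period $\ell$ in both variables. Repeated use of \eqref{eq:R2} gives $\Psi(n,\inv\pi+2t)=F(\pi)$ for all $\pi\in S_n$ and $t\ge0$.
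\end{proof}

\begin{lemma}\label{lm:many}
If \eqref{eq:R1} or \eqref{eq:R2} fails for some $u,w$, then there is $c>0$ with $D_F(n)\ge n^{cn}$ for all large $n\equiv|uw|\pmod\ell$.
\end{lemma}
\begin{proof}
If \eqref{eq:R1} fails, let $C$ be the set of letters of $uw$ between $x$ and $y$, and put $\rho=0$. Otherwise let $C$ be the set of letters between $h$ and $x$, and put $\rho=1$. Let $N=m^3$ and $J=\ell N+1$.

In the alphabet, replace $C$ by $J$ copies of itself, each lying entirely above the previous one. In $u$ and $w$, replace each letter of $C$ by the increasing run of its copies, obtaining $u^*$ and $w^*$. For $0\le t\le J$, add two letters $x_t<y_t$ just above copy $t$ and just below copy $t+1$. If $J'$ consecutive copies have no other letter of a word between them in value, each $N_\sigma$ with $|\sigma|\le k$ has the form $\sum_{i\le k}c_i\binom{J'}i$ with integers $c_i$. So $J'$ may be reduced modulo $\ell$ without changing $F$.

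Consider the words
$$u^*\ y_0^\ell y_1^\ell\cdots y_J^\ell\ X\ w^*,$$
where $X$ comes from a round by replacing each $i\in[N]$ with $x_{\rho+\ell(i-1)}^\ell$. Insert the letters of $X$ into the ruler $y_0^\ell\cdots y_J^\ell$. Each block $x_t^\ell$ bumps out the block $y_t^\ell$. Suppose that two of the words first differ in blocks $x_g^\ell$ and $x_{g'}^\ell$, with $g<g'$. In both, stop the insertion of the first letter of this block at $W_\tau$, for the following $\tau$. Then delete the factors $z^\ell$ and reduce the numbers of copies of $C$.

If $\rho=0$, let $\tau$ be the position of the first $y_{g+1}$ in the ruler. The first word leaves $Y(x_g,y_{g+1})$ between $u^*$ and $w^*$, and the second leaves $Y(x_{g'},y_{g'})$. Since $g\equiv g'\equiv0$ and $J\equiv1$ modulo $\ell$, they reduce to the two sides of \eqref{eq:R1}.

If $\rho=1$, let $\tau$ be the position of the last $y_{g'-1}$. The first word leaves $x_g^\ell$, which is deleted too, and the second leaves $Z(y_{g'-1},x_{g'})$. They reduce to the two sides of \eqref{eq:R2}.

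So all $(m!)^{m^2}$ words are pairwise separated. They consist of $m+O(1)$ runs of prescribed lengths. Their length is of order $m^3$ and congruent to $|uw|$ modulo $\ell$. Given $n$, take $m$ maximal and reach length $n$ by appending a multiple of $\ell$ copies of a new largest letter. By (S), $D_F(n)\ge(m!)^{m^2}(n+1)^{-O(m^2)}\ge n^{cn}$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Let $F$ depend on the $N_\sigma\bmod M$ with $|\sigma|\le k$. Let $\pi^{(b)}$ be $\pi$ with each letter repeated $b$ times, and let $\pi\oplus\pi'$ be $\pi$ followed by a copy of $\pi'$ on larger letters. For each prime $p\mid M$, choose $b_p>0$ congruent to 1 modulo the $p$-part of $Mk!$ and to 0 modulo the rest of $Mk!$.

For nonempty $\sigma$ with $|\sigma|\le k$, the count $N_\sigma(\pi^{(b)})$ is an integer-valued polynomial in $b$ of degree at most $k$. So $N_\sigma(\pi^{(b_p)})$ is congruent to $N_\sigma(\pi)$ modulo the $p$-part of $M$, and to 0 modulo the rest of $M$. Since
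$$N_\sigma(\pi\oplus\pi')=\sum_{\sigma=\sigma_1\oplus\sigma_2}N_{\sigma_1}(\pi)N_{\sigma_2}(\pi'),$$
we have $F(\pi)=F(\bigoplus_p\pi^{(b_p)})$.

By assumption $F$ distinguishes two permutations of equal length and sign. Changing one summand at a time, we find $p$ and fixed permutations $\gamma,\gamma'$ such that $F'(\pi)=F(\gamma\oplus\pi^{(b_p)}\oplus\gamma')$ also distinguishes them. Repeating letters multiplies all shapes in the diagram by $b_p$, and $\oplus$ concatenates tableaux row by row. So each tableau of $\gamma\oplus\pi^{(b_p)}\oplus\gamma'$ depends only on the corresponding tableau of $\pi$, and
$$D_F(b_pn+|\gamma|+|\gamma'|)\ge D_{F'}(n).$$

Replace $F'$ by the $\F_p$-valued indicator of its value at one of the two permutations; this does not increase $D_{F'}$. It depends only on pattern counts modulo a power of $p$. By Lucas' theorem it is therefore a polynomial over $\F_p$ in finitely many numbers $\binom{N_\sigma}{p^i}$. A product of such numbers counts tuples of sets of occurrences. Grouping these by the letters they involve makes it an integer combination of pattern counts. Lemmas~\ref{lm:rigid} and~\ref{lm:many} now apply to $F'$.
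\end{proof}

\section{Specialisations}\label{sec:spec}
We first recover Theorem~\ref{th:old} from the parity pairing. For tableaux with distinct entries, $(-1)^{\inv T}\sgn T$ depends only on the shape. So $(-1)^{\inv T+\inv U}=\sgn T\sgn U$, and likewise for $P,Q$. The term $\inv(A;T,U)$ is $(|\alpha|-|\mu|)^2$ plus three counts: the inversions of $\pi$, the pairs of an entry of $T$ and a smaller value of $\pi$, and the pairs of an entry of $U$ and a smaller position of $\pi$. Moving the added positions and values of $\bar\pi$ to the front shows that these three counts total $\inv\bar\pi$ modulo 2. Thus \eqref{eq:main} becomes Theorem~\ref{th:old}.

Next let $G$ be the multiplicative group of a field $K$. The Steinberg symbol, with values in $K_2(K)$, is a pairing that is trivial on $(x,y)$ when $x+y=1$. Theorem~\ref{th:A} therefore gives the following.

\begin{coro}
Identity \eqref{eq:main} holds in $K_2(K)$ for every diagram over $K^\times$ in which each $s_r$ is $\alpha_r$, $\beta_r$ or their sum in $K$.
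\end{coro}

Geometric RSK \cite{NY,OSZ} is the case where $T,U$ are trivial and, in the cell $(i,j)$, we take $s_r=\alpha_r+\beta_r$ for $r<\min(i,j)$ and $s_r=\alpha_r\beta_r$ otherwise. (In the latter case one factor is 1.) The same identity holds for Hilbert symbols and for the pairing $d\log x\wedge d\log y$.

Finally we obtain a converse to the factorization of the sign.

\begin{coro}
Let $F$ be a group-valued pattern statistic with $F(\pi)=f(P)g(Q)$ for some functions $f,g$. Then $F$ depends only on length and sign.
\end{coro}
\begin{proof}
Each row of the matrix of $F$ is determined by its first entry, and $F$ takes finitely many values. So $D_F$ is bounded, and Theorem~\ref{th:C} applies.
\end{proof}

The lower bounds of Theorem~\ref{th:C} also hold for $F(\bar\pi)$ under the skew correspondence, for every $\alpha$. Indeed, adding $\alpha$ to all shapes preserves the max rule, so the ordinary matrix for a shape $\nu$ is a submatrix of the skew matrix for $(\alpha+\nu)/\alpha$.

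\section{Future research}\label{sec:future}
We have the sharp exponent $1/2$ only in part (c) of Theorem~\ref{th:C}. The proof of part (b) repeats letters and so loses a constant factor in the exponent. We do not know whether every pattern statistic in (b) satisfies $D_F(n)=(n!)^{1/2-o(1)}$ along a progression.

Theorem~\ref{th:B} leaves out $m=n=2$. Lemma~\ref{lm:inv} still holds there, but Step 1 of Lemma~\ref{lm:orbit} needs a third letter, and the list in (c) may be longer.

One could also allow patterns with adjacency conditions. New statistics then pass through the correspondence, such as the number of descents, and a full list would be interesting.

\end{document}
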